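\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\s{\sigma}\def\l{\lambda}
\def\G{\Gamma}\def\Z{\mathbb Z}\def\HH{\mathbb H^3}\def\Sc{\mathcal S}
\def\wh{\widehat}\def\wt{\widetilde}\def\ol{\overline}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Haken covers of small degree for Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be any hyperbolic knot manifold. We show that, for every
$\epsilon>0$, all but finitely many fillings $M(\a)$ have a Haken cover of
degree at most $|\a|^\epsilon$ whose fundamental group maps onto a non-abelian
free group. The degree of such a cover can be bounded independently of $\a$
if and only if no filling of $M$ has virtually solvable fundamental group.
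Both results come from a $p$-adic estimate for the degree, which is attained,
up to a constant, on an infinite sequence of slopes. The main step is to
construct covers of $M$ with prescribed boundary and degree linear in the index
of the boundary subgroup.
\end{abstract}

\maketitle

\section{Introduction}

By a \textit{hyperbolic knot manifold} we mean a compact, orientable
3-manifold $M$, bounded by one torus, whose interior is hyperbolic of finite
volume. Put $G=\pi_1M$ and $P=\pi_1\partial M$. We write $P$ additively, fix a
Euclidean norm $|\cdot|$ on it, and regard slopes as primitive elements of $P$,
up to sign. The filling along $\a$ is $M(\a)$, and $\Delta(\a,\s)$ is the
geometric intersection number of two slopes. A group is \textit{large} if a
subgroup of finite index maps onto the free group $F_2$.

Masters \cite{Ma} proved that most fillings of a once-punctured torus bundle
are virtually Haken, provided the monodromy lies in one of two subgroups of
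finite index in the mapping class group. He conjectured that every hyperbolic
knot manifold has only finitely many fillings which are not virtually Haken.
Agol \cite{Ag}, building on work of Wise \cite{Wi}, has since proved that
every closed hyperbolic 3-manifold has large fundamental group, and this
settles the conjecture.

These results leave open the size of the cover. Agol's theorem gives no
estimate as $\a$ varies. The constructions of Cooper--Long \cite{CL} and
Masters need special hypotheses on $M$, and use a cyclic cover whose order is
the intersection number of $\a$ with a fixed slope, so the bounds they give are
linear in $|\a|$. Dunfield and Thurston \cite{DT} treat manifolds with a
suitable Seifert fibered filling, and Bering and Futer \cite{BF} give factorial
bounds for the unfilled complements of alternating links. We know of no earlier
estimate which applies to the fillings of every $M$.

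Let $D(\a)$ be the least degree of a cover of $M(\a)$ whose fundamental group
maps onto $F_2$. If $M(\a)$ is irreducible, such a cover is Haken. Let $\Sc$ be
the set of slopes for which no such cover exists. By geometrization and
\cite{Ag}, $\Sc$ is finite, and consists of the slopes whose fillings have
virtually solvable fundamental group (see \cite{AFW}). For a prime $p$ and a
slope $\a\notin\Sc$, let
$$h_p(\a)=\text{the largest power of $p$ dividing $\Delta(\a,\s)$ for some }
\s\in\Sc ,$$
with $h_p(\a)=1$ if $\Sc$ is empty.

\begin{thm}\label{main}
Let $M$ be a hyperbolic knot manifold, and let $p$ be a sufficiently large
prime.

a. There is a constant $C_p$ such that $D(\a)\le C_p\,h_p(\a)$ for every slope
$\a\notin\Sc$.

b. If $\Sc\ne\emptyset$, there is an infinite sequence of slopes along which
the ratios of $D(\a)$, $h_p(\a)$ and $\log|\a|$ to one another are bounded.
\end{thm}

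\begin{cor}\label{eps}
a. For every $\epsilon>0$, all but finitely many fillings $M(\a)$ have a Haken
cover of degree at most $|\a|^\epsilon$ whose fundamental group maps onto $F_2$.

b. The function $D$ is bounded on the complement of $\Sc$ if and only if $\Sc$
is empty.
\end{cor}

Theorem \ref{main} rests on the following construction of covers.

\begin{thm}\label{covers}
Let $\s,\b$ be a basis of $P$. For every sufficiently large integer $p$ there
is a constant $C$ with the following property. For all integers $m\ge C$ and
$j$, there is a connected cover $\wh M\to M$ of degree at most $Cm$ such that:

a. every component of $\partial\wh M$ corresponds to the subgroup
$\langle p\s,\ m\b+j\s\rangle$ of $P$;

b. there is a surjection $\pi_1\wh M\to F_2$ which kills every peripheral
subgroup.
\end{thm}

\noindent\textit{Remarks:}\\
1. Corollary \ref{eps}a applies to every hyperbolic punctured torus bundle,
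with no condition on the monodromy and no passage to a commensurable bundle.\\
2. Any cover satisfying Theorem \ref{covers}a has degree at least $pm$, so the
bound there has the best possible order in $m$.

\medskip
\noindent\textit{IDEA OF PROOF}\\
The group $\pi_1M(\a)$ maps onto $G/\nc\Lambda$ for every subgroup
$\Lambda\subset P$ containing $\a$. Quotients of this kind were used in
\cite{DT}. Together with known results on Dehn filling of groups, compactness
of the profinite completion of $P$ shows that $D(\a)$ can only be large when
$\a$ is profinitely close to a slope $\s\in\Sc$.

For those slopes we need Theorem \ref{covers}. Its covers cannot in general be
obtained from covers of one fixed cover of $M$: if $M(\s)=S^3$, then $\a$ does
not lift to any cover of small degree. We therefore cut up many copies of a
fixed cover and reassemble them. We use two kinds of cuts. The first alters the
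lengths and twists of many boundary tori at once. The second reconnects the
sheets over one chosen torus by an arbitrary commutator, and affects no other
torus. The surfaces for the second kind are made by tubing in a cyclic cover,
in the manner of \cite{FF} and \cite{CL}.

\medskip
\noindent\textit{A QUESTION}\\
There remains a gap between Corollary \ref{eps}a and the lower bound in Theorem
\ref{main}b, and we have not been able to close it.

\smallskip
\noindent\textbf{Question:} Is $D(\a)=O(\log|\a|)$ for all $\a\notin\Sc$?

\smallskip
\noindent The answer would be yes if one could take $C_p=O(p)$. Our proof gives
no control over the growth of $C_p$.

\medskip
\noindent\textit{PLAN OF PAPER}\\
Section 2 states the results we quote. Section 3 constructs the fixed cover and
the surfaces in it. Theorem \ref{covers} is proved in Section 4, and Theorem
\ref{main} and its corollary in Section 5. Section 6 works out the case of the
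figure-eight knot.

\section{Quoted results}

``Virtually special'' will mean virtually compact special. A hyperbolic group
which acts properly and cocompactly on a CAT(0) cube complex is virtually
special, and is large if it is non-elementary \cite{Ag}. This includes the
groups of closed hyperbolic 3-orbifolds \cite{BW}. In a virtually special
hyperbolic group, quasiconvex subgroups are separable \cite{HW}, and so are
double cosets of quasiconvex subgroups \cite{Mi}.

In the next three statements, $\G$ is a virtually special hyperbolic group.

\begin{thm}[{\cite[Theorem 1.6]{Sh}}]\label{shep}
Let $E,K\subset\G$ be quasiconvex, and suppose that every conjugate of $K$ has
finite intersection with $E$. Then there are a normal subgroup $\dot\G$ of
finite index and a homomorphism $\dot\G\to E$ which is the identity on
$\dot\G\cap E$, and is trivial on $\dot\G\cap gKg^{-1}$ for all $g\in\G$.
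\end{thm}

\begin{thm}[{\cite[Theorem 2.7]{AGM}, \cite{Os}}]\label{msqt}
Let $\{P_i\}$ be a finite, almost malnormal family of quasiconvex subgroups of
$\G$. There are finite-index subgroups $\dot P_i\subset P_i$ such that, if
$N_i\lhd P_i$ lies in $\dot P_i$ and $P_i/N_i$ is finite or virtually cyclic,
then $\G/\nc{\bigcup N_i}$ is hyperbolic and virtually special, and the groups
$P_i/N_i$ embed in it as an almost malnormal family.
\end{thm}

The \textit{height} of a subgroup $K$ is the largest number of distinct cosets
$gK$ for which the conjugates $gKg^{-1}$ have infinite intersection. It is
finite when $K$ is quasiconvex, and zero exactly when $K$ is finite.

\begin{thm}[{\cite[Appendix A]{Ag}}]\label{height}
Let $K\subset\G$ be infinite and quasiconvex. There is a finite, almost
malnormal family $\{P_i\}$ of infinite quasiconvex subgroups, each virtually
contained in a conjugate of $K$, with the following property. There are
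finite-index subgroups $\dot P_i\subset P_i$ such that, if $N_i\lhd P_i$ has
finite index and lies in $\dot P_i$, then the image of $K$ in
$\G/\nc{\bigcup N_i}$ is quasiconvex and has smaller height than $K$.
\end{thm}

\begin{thm}[\cite{La}]\label{lack}
If $g$ is an element of a finitely generated large group, then the quotient by
$\nc{g^n}$ is large for infinitely many $n$.
\end{thm}

We also use three facts about Kleinian groups. Write $\partial K$ for the limit
set of $K$.
\begin{itemize}
\item Any two planes at positive distance in $\HH$ are separated by a lift of a
closed quasi-Fuchsian surface immersed in $M$ \cite[Theorem 1.1]{CF}.
\item Convex cocompact subgroups $K,K'$ of a discrete group satisfy
$\partial K\cap\partial K'=\partial(K\cap K')$ \cite{SS}.
\item A finitely generated subgroup of a closed hyperbolic 3-manifold group is
either quasiconvex or a virtual fiber group. This follows from the tameness and
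covering theorems; see \cite{AFW}.
\end{itemize}

Finally, we record a consequence of \cite{EG} and \cite{GM}.

\begin{pro}\label{long}
There is a finite set $\mathcal F\subset P-\{0\}$ such that $G/\nc\Lambda$ is
large for every finite-index subgroup $\Lambda\subset P$ disjoint from
$\mathcal F$.
\end{pro}

\begin{proof}
Applying \cite{EG} to the surfaces of \cite{CF}, we get a cocompact action of
$G$ on a CAT(0) cube complex $X$, dual to finitely many closed quasi-Fuchsian
surfaces, in which $P$ fixes a point and every infinite cell stabilizer is
conjugate to a finite-index subgroup of $P$. Hyperplane stabilizers contain no
parabolics, so cubes of positive dimension have trivial stabilizers. Hence a
non-trivial element of $P$ fixes only one point, and the non-trivial cell
stabilizers are exactly the conjugates of $P$.

By \cite[Corollary 6.6]{GM}, $X/\nc\Lambda$ is CAT(0) if $\Lambda$ avoids a
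certain finite set and lies in every cell stabilizer which has infinite
intersection with $P$. We have just seen that the second condition is
automatic. The action of $G/\nc\Lambda$ on $X/\nc\Lambda$ is proper and
cocompact.

Now add two non-conjugate maximal cyclic loxodromic subgroups to the peripheral
structure of $G$, and fill them trivially. By \cite{Os}, after enlarging the
finite set, $G/\nc\Lambda$ is hyperbolic and contains two infinite subgroups
with finite intersection. So it is non-elementary, and hence large.
\end{proof}

\section{Surfaces in covers of an orbifold}

Fix a basis $\s,\b$ of $P$ and a large integer $p$. Let $O$ be the closed
hyperbolic orbifold obtained by filling $M$ along $p\s$. Its singular set is
the core geodesic. Let $\G=\pi_1O$, and let $E=P/\langle p\s\rangle\subset\G$.
The subgroup $E$ is the stabilizer of a lift $\l\subset\HH$ of the core, and is
almost malnormal. In any manifold which covers $O$, the preimage of the core
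will be called $L$. Removing a thin tube around $L$ leaves a cover of $M$.

We use the following framing convention. Fix a curve of class $\b$ on the
boundary of the tube in $O$, running parallel to the core. A \textit{framed
point} of a manifold cover is a point in the preimage of this curve. There are
$p$ framed points over each point of $L$. The group
$$\mathbb E=\mathbb R\b\oplus(\Z/p)\s\ \supset\ E$$
acts on framed points, by sliding along the tube and rotating around it, and
its orbits correspond to the components of $L$. The stabilizer of the orbit of
a closed component is generated by an element $m\b+j\s$ with $m>0$, which we
call the \textit{type} of that component. The corresponding boundary torus in
the cover of $M$ has group $\langle p\s,m\b+j\s\rangle$. All our surfaces will
meet the tube in standard meridian disks.

The goal of this section is the following.

\begin{pro}\label{model}
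There are a finite, connected manifold cover $N\to O$ and an integer $\ell$
such that every component of $L\subset N$ has type $\ell\b$, and $N$ contains
the following objects.

a. For each component $\g$ of $L$: an arc $I_\g\subset\g$, and disjoint,
closed, co-oriented surfaces $A_\g,B_\g$. The union $A_\g\cup B_\g$ meets $L$
in just four points. They are interior to $I_\g$, and their order and signs
spell $aba^{-1}b^{-1}$.

b. For each $\g$ and each $e\in\{\s,\b\}$: closed, co-oriented surfaces
$V,V^*$, each meeting every component of $L$ at most once, and a homeomorphism
$h$ between neighborhoods of them, which takes $V$ to $V^*$ and commutes with
the projection to $O$. There is a framed point $z\in V$ over $\g$ with
$h(z)=z+e$.

c. A compact, connected set $Z$ containing disjoint, closed, connected,
co-oriented surfaces $\Sigma_1,\Sigma_2$ which miss $L$, and loops
$\delta_1,\delta_2$ such that $\delta_i$ crosses $\Sigma_i$ once and misses the
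other surface.

Moreover, the following sets are pairwise disjoint: the sets
$A_\g\cup B_\g\cup I_\g$; the set $Z$; and the union of all the surfaces in b
with the (possibly degenerate) arcs of $L$ from $z$ to $z+e$.
\end{pro}

We first find a surface which crosses $\l$, but carries no power of a conjugate
of $\b$.

\begin{lem}\label{K0}
If $p$ is large, $\G$ contains a closed quasi-Fuchsian surface group $K_0$
which meets every conjugate of $E$ trivially, and satisfies
$\partial K_0\cap\s(\partial K_0)\ne\emptyset$.
\end{lem}

\begin{proof}
First work in $G$, with $P$ fixing $\infty$. By \cite{CF} there is a closed
quasi-Fuchsian surface group $K_0\subset G$ whose limit set encloses a disk of
radius greater than the translation length of $\s$. The limit set therefore
meets its translate by $\s$, so $K_0\cap\s K_0\s^{-1}$ is infinite.

As $p\to\infty$, the holonomy of $O$ converges to that of $M$, and the distance
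from a basepoint to the core tends to infinity \cite{Th}. Convex cocompactness
is stable under small deformations. So for large $p$ the group $K_0$ embeds in
$\G$ as a quasi-Fuchsian group, whose convex hull lies within a distance
independent of $p$ from the orbit of the basepoint. This hull cannot contain a
lift of the core, so $K_0$ meets every conjugate of $E$ trivially. The group
$K_0\cap\s K_0\s^{-1}$ is still infinite in $\G$, which gives the last
assertion.
\end{proof}

Apply Theorem \ref{shep} to $E$ and $K_0$, shrink $\dot\G$ so that it is
torsion-free, and compose with $E\to E/\langle\s\rangle=\Z$. We get a
homomorphism $\chi:\dot\G\to\Z$. Let $R\lhd\G$ be the intersection of the
kernels of the $\G$-conjugates of $\chi$. Then $R\cap E$ is trivial, and
$R\cap K_0$ has finite index in $K_0$.

Every finitely generated subgroup of $R$ is quasiconvex. For otherwise $R$
contains the fiber group $\Phi$ of a finite-index subgroup
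$\Phi\rtimes\Z\subset\G$. Since $R$ has infinite index, it meets
$\Phi\rtimes\Z$ in exactly $\Phi$. Then $\Phi$ contains a finite-index subgroup
of $K_0$. This is a closed surface group, so it has finite index in $\Phi$,
contradicting the quasiconvexity of $K_0$.

\begin{lem}\label{wall}
There are a quasiconvex subgroup $K\subset R$ and a closed, connected,
co-oriented surface $S\subset\HH/K$, with $\pi_1S\to K$ onto, which meets every
component of $L$ at most once, and meets the image of $\l$ exactly once.
\end{lem}

\begin{proof}
Let $J\subset R$ be generated by the $p$ groups $\s^i(R\cap K_0)\s^{-i}$. It is
quasiconvex and meets $E$ trivially, so $\partial J$ misses the endpoints
$\xi_\pm$ of $\l$. By Lemma \ref{K0}, the set
$\bigcup_i\s^i(\partial K_0)\subset\partial J$ contains a path from some point
$x$ to $\s x$. Since $\s$ rotates by $2\pi/p$ about $\l$, the $p$ rotated
copies of this path form a loop whose winding number about $\l$ is $\pm1$ mod
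$p$. Hence $\partial J$ separates $\xi_+$ from $\xi_-$.

Let $U$ be the component of $S^2-\partial J$ containing $\xi_+$, and let $K$ be
its stabilizer in $J$. Since $J$ is convex cocompact, $U/K$ is a closed
surface. So $K$ is finitely generated, and therefore quasiconvex. The surface
$U/K$ is a boundary component of the compactification of $\HH/K$. Push it into
the interior to get a separating surface $S$.

The components of $L\subset\HH/K$ are properly embedded lines, because $R$
meets every conjugate of $E$ trivially. Since $\xi_+\in U$ and $\xi_-\notin U$,
the image of $\l$ crosses $S$ an odd number of times. If some line meets $S$
more than once, tube $S$ along the arc between two consecutive intersections.
The surface stays connected and separating, and two intersections disappear.
Repeat until no line meets $S$ twice.
\end{proof}

Let $g_1\l,\dots,g_k\l$ represent the lines which meet $S$, so that
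$g_j\notin Kg_iE$ for $i\ne j$. By separability of $K$, of the double cosets
$Kg_iE$, and of $\langle\b\rangle$ and $E$, there is a finite-index normal
subgroup $H\lhd\G$, contained in $\dot\G$, such that:
\begin{itemize}
\item $S$ embeds in the manifold $N_0=\HH/HK$, and meets each component of
$L\subset N_0$ at most once;
\item $H\cap E\subset\langle\b\rangle$, and $HE\ne\G$.
\end{itemize}

The next lemma is a variant of Wise's special quotient theorem \cite{Wi}. The
subgroup $R$ serves to keep $E$ infinite.

\begin{lem}\label{quot}
There is a virtually special hyperbolic quotient $\ol\G$ of $\G$, with kernel
contained in $R\cap H$, in which $K$ has finite image and $E$ embeds as an
almost malnormal subgroup.
\end{lem}

\begin{proof}
Let $Q=\G/(R\cap H)$. Then $K$ has finite image in $Q$, and $E$ embeds in $Q$.
Consider the virtually special hyperbolic quotients $\G'$ of $\G$ through which
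$\G\to Q$ factors, and in which $E$ is almost malnormal and the image $K'$ of
$K$ is quasiconvex. The group $\G$ is one of these. Choose one for which the
height of $K'$ is least.

Suppose $K'$ is infinite, and take the family $\{P_i\}$ of Theorem
\ref{height}. Each $P_i$ has finite image in $Q$, so it has finite intersection
with every conjugate of $E$. Thus $\{P_i\}\cup\{E\}$ is almost malnormal.
Choose finite-index subgroups $N_i\lhd P_i$ which die in $Q$ and are deep
enough for Theorems \ref{msqt} and \ref{height}. For $E$, choose the trivial
subgroup. Then $\G'/\nc{\bigcup N_i}$ is another quotient of the same kind, in
which the height is smaller. This is a contradiction.
\end{proof}

Let $\wt S\subset\HH$ be the preimage of $S\subset\HH/K$. In a regular cover of
$O$ whose group lies in $H$, a \textit{wall} is a translate, under a deck
transformation, of the image of $\wt S$. Walls are embedded, because the image
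of $\wt S$ is a component of the preimage of $S\subset N_0$.

\begin{lem}\label{private}
There is a finite regular cover $N_1\to O$, with group contained in $H$, in
which every wall meets each component of $L$ at most once. For each component
$\g$ of $L$, there are walls $W,W'$ such that $\g$ is the only component which
meets both.
\end{lem}

\begin{proof}
Let $\ol N\to O$ be the cover with deck group $\ol\G$, and let $\ol W$ be the
image of $\wt S$. It is compact, since the image $\ol K$ of $K$ is finite. The
components of $L\subset\ol N$ are lines, and their stabilizers are the
conjugates of $E$.

Suppose $\ol W$ meets a line in two points. These project to the same component
of $L\subset N_0$, hence to the same point of $S$. So they differ by a
non-trivial element of $\ol K$. This element has finite order and preserves the
line, so it has a fixed point. That is impossible, since $\ol K$ acts by deck
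transformations of $\ol N$ over the manifold $N_0$.

Let $\l_1,\dots,\l_r$ be the lines which meet $\ol W$, where $\l_1$ is the image
of $\l$. If $\b^i\l_a=\l_b$ for two values of $i$, then a non-trivial power of
$\b$ preserves $\l_a$, and almost malnormality forces $a=b=1$. So for large
$i$, the only line which meets both $\ol W$ and $\b^i\ol W$ is $\l_1$.

Since $\ol\G$ is residually finite and $E$ is separable, there is a
finite-index normal subgroup of $\ol\G$, contained in the image of $H$, which
meets $\ol K$ trivially, and which identifies no two of the lines meeting
$\ol W\cup\b^i\ol W$. Let $N_1$ be the corresponding quotient of $\ol N$. The
images of $\ol W$ and $\b^i\ol W$ are the required walls for one component of
$L$. The deck group acts transitively on the components, and on the walls.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
By the choice of $H$, the link $L\subset N_1$ has at least two components, and
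they all have the same type $\ell_1\b$. Each component has non-zero image under
some conjugate of $\chi$. So a generic integer combination of these conjugates,
rescaled, is a surjection $\phi:\pi_1N_1\to\Z$ which is non-zero on every
component. Since $K\subset R$, it vanishes on every wall.

Let $N_\infty$ be the infinite cyclic cover defined by $\phi$, and let $t$
generate its deck group. Walls lift homeomorphically to $N_\infty$. The link
$L\subset N_\infty$ consists of finitely many lines, each joining the two ends.
If $d$ is the product of the numbers $|\phi(\g)|$, then $t^d$ preserves every
line. Below, $u$ denotes $t^{nd}$ for a sufficiently large $n$.

a. Given $\g$, take $W,W'$ from Lemma \ref{private}, and choose lifts $Y,Y'$
which meet the same line $\nu$ over $\g$. No other line meets both. The
surfaces $Y,\ uY',\ u^2Y,\ u^3Y'$ are disjoint, and they occur along $\nu$ in
this order or its reverse. Reverse the co-orientations of the last two. Tube
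$Y$ to $u^2Y$ along each line other than $\nu$ which meets $Y$, and likewise
tube $uY'$ to $u^3Y'$. The two resulting surfaces are disjoint, and meet $L$
only in four points of $\nu$. With suitable names and co-orientations, they are
$A_\g$ and $B_\g$. Let $I_\g\subset\nu$ be an arc containing the four points in
its interior.

b. Let $W$ be a wall which meets $\g$. There is a deck transformation $q$ of
$N_1\to O$ which acts on the framed points over $\g$ as translation by $e$. Let
$V$ be a lift of $W$, and let $z\in V$ be a framed point over $\g$. Let $V^*$
be the lift of $qW$ through $z+e$, and let $h$ be induced by $q$.

c. Take $Y,Y'$ as in a. If $Y$ separates $N_\infty$, then it separates the two
ends, because $\nu$ crosses it once. It then meets every line. The same holds
for $Y'$. They cannot both meet every line, since $L\subset N_1$ is
disconnected. So one of them, say $Y$, is crossed exactly once by a loop
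$\delta_1$, which we take to miss $L$. Tube $Y$ to $uY$, with its co-orientation
reversed, along all the lines which meet $Y$. This gives $\Sigma_1$. Let
$\Sigma_2$ and $\delta_2$ be distant translates of $\Sigma_1$ and $\delta_1$,
and join the two configurations by an arc to form $Z$.

We have constructed finitely many compact sets. Translate them by powers of
$t^d$ to make them disjoint. Let $N=N_\infty/\langle t^{n'}\rangle$, where $n'$
is prime to $d$, and so large that the union of these sets embeds. Each
component of $L\subset N_1$ has connected preimage in $N$, of type $\ell\b$,
where $\ell=n'\ell_1$.
\end{proof}

\section{Proof of Theorem \ref{covers}}

Take $N$ and $\ell$ from Proposition \ref{model}, and put $c=\ell p$. Let
$w=m\b+j\s$, where we may assume $0\le j<p$. Let $r$ be the least non-negative
residue of $m$ mod $\ell$. We shall build a manifold cover of $O$ in which
every component of $L$ has type $w$. We start with $s=2pm$ copies of $N$.

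\medskip
\noindent\textit{Step 1: Swaps.}
To perform a \textit{$(\g,e)$-swap}, take two copies of $N$ and the surfaces
$V,V^*$ of Proposition \ref{model}b. Cut the first copy along $V$ and the
second along $V^*$, and use $h$ to glue each side of $V$ to the opposite side
of $V^*$. The result again covers $O$.

For each $\g$, perform $2(c-1)r$ swaps of kind $(\g,\b)$ and $2(c-1)j$ swaps of
kind $(\g,\s)$, using each copy of $N$ at most once. The number of swaps is
bounded independently of $m$, so this is possible when $m$ is large. Call the
resulting cover $N'$. It contains $s$ intact copies of $Z$ and of each set
$A_\g\cup B_\g\cup I_\g$.

Let $y_\g$ be the initial point of $I_\g$, and fix a framed point $x_\g$ over
it. The copies of the points $y_\g$ cut $L\subset N'$ into arcs, which we call
\textit{laps}. If a lap runs from a copy of $y_\g$ to a copy of $y_{\g'}$, we
say that it goes from $\g$ to $\g'$. Its \textit{weight} is the element of
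$\mathbb E$ which carries $x_\g$ along the lap to $x_{\g'}$. Exactly $s$ laps
start at each $\g$. A lap which no swap has altered is \textit{ordinary}: it
goes from some $\g$ to itself and has weight $\ell\b$.

Consider a $(\g,e)$-swap. For each point of $V\cap L$, choose a framed point
$z_i$ over it, and write
$$z_i=x_{\g_i}+v_i,\qquad h(z_i)=x_{\g_i^*}+v_i^*,$$
where the $\b$-coordinates of $v_i$ and $v_i^*$ lie in $(0,\ell)$. The $\g_i$
are distinct, and so are the $\g_i^*$. So for each $i$ the swap replaces two
ordinary laps by
\begin{itemize}
\item a lap from $\g_i$ to $\g_i^*$, of weight $\ell\b+v_i-v_i^*$, and
\item a lap from $\g_i^*$ to $\g_i$, of weight $\ell\b-v_i+v_i^*$.
\end{itemize}
At the distinguished point $z$, both components are $\g$. Also
$v_i^*=v_i+e$, since the arc from $z$ to $z+e$ misses $y_\g$. This gives two
\textit{special} laps from $\g$ to $\g$, of weights $\ell\b\pm e$. For each
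other $i$, we call the two laps a \textit{couple}. A couple has total weight
$2\ell\b$.

\medskip
\noindent\textit{Step 2: Sorting the laps.}
A \textit{chain} is a cyclic sequence of laps, each of which starts at the
component where the previous one ends. We shall divide all the laps into chains
of total weight $w$. There will be $2c$ chains belonging to each $\g$.

Give each of the first $2(c-1)$ chains $r$ special laps of weight $\ell\b+\b$
and $j$ of weight $\ell\b+\s$. Give each of the last two $(c-1)r$ special laps
of weight $\ell\b-\b$ and $(c-1)j$ of weight $\ell\b-\s$. This uses up the
special laps at $\g$. Since $c(r\b+j\s)$ is a multiple of $\ell\b$, the weight
of each chain is now congruent to $w$ modulo $\ell\b$.

Each kind of swap was performed an even number of times, so the couples can be
matched in identical pairs. For a pair of couples between $\g_i$ and $\g_i^*$,
insert one into a chain belonging to $\g_i$, and the other into a chain
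belonging to $\g_i^*$. The congruences are preserved.

Let $n_\g$ be the number of non-ordinary laps which start at $\g$. By
construction, the chains belonging to $\g$ now contain $n_\g$ laps, of total
weight $n_\g\ell\b$. These weights are bounded independently of $m$. So, for
large $m$, each chain falls short of $w$ by a positive multiple of $\ell\b$.
The total shortfall at $\g$ is
$$2cw-n_\g\ell\b=(s-n_\g)\,\ell\b .$$
There are exactly $s-n_\g$ ordinary laps at $\g$. We distribute them so that
every chain has weight $w$.

\medskip
\noindent\textit{Step 3: Realizing the chains.}
The chains define a permutation $\pi_\g$ of the $s$ copies of $y_\g$: the lap
which ends at the $i$th copy is followed by the lap which starts at the
$\pi_\g(i)$th. Take two copies of $N'$, with the same chains in each. The
permutation becomes $(\pi_\g,\pi_\g)=(\pi_\g,1)(1,\pi_\g)$. The second factor
is conjugate in the symmetric group on $2s$ letters to the inverse of the
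first, so the product is a commutator $a_\g b_\g a_\g^{-1}b_\g^{-1}$.

For every $\g$, cut along the $2s$ copies of $A_\g$ and reglue them by $a_\g$,
and do the same with $B_\g$ and $b_\g$. By Proposition \ref{model}a, the effect
on $L$ is to permute the strands over $I_\g$ by this commutator, preserving
framed points. Nothing else in $L$ changes. In the resulting cover of $O$, the
components of $L$ therefore correspond to the chains, and all have type $w$.

This cover has degree $4pm\deg(N\to O)$. Choose a component of it which
contains a copy of $Z$, and remove the tube around $L$. We get a cover $\wh M$
satisfying a. The loops $\delta_1,\delta_2$ show that
$\wh M-(\Sigma_1\cup\Sigma_2)$ is connected. The map dual to
$\Sigma_1\cup\Sigma_2$, from $\wh M$ to a wedge of two circles, is therefore
onto on $\pi_1$. It is constant on the boundary, which proves b. \qed

\section{Proof of Theorem \ref{main}}

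\begin{proof}[Proof of part a]
Let $p$ be a prime which is large enough for Theorem \ref{covers} to apply to
each $\s\in\Sc$, with some complementary slope $\b$. Suppose there are slopes
$\a_i\notin\Sc$ with $D(\a_i)/h_p(\a_i)\to\infty$. After passing to a
subsequence, we may assume that, for each $k$, the class of $\a_i$ in $P/k!P$
is eventually constant. Let $\Lambda_k$ be the eventual value of
$\Z\a_i+k!P$. These subgroups form a decreasing sequence.

Suppose first that $\bigcap\Lambda_k=0$. Then some $\Lambda_k$ misses the set
$\mathcal F$ of Proposition \ref{long}. For large $i$, the group $\pi_1M(\a_i)$
maps onto the fixed large group $G/\nc{\Lambda_k}$. So $D(\a_i)$ is bounded,
which is a contradiction.

Otherwise $\bigcap\Lambda_k$ contains $n\s$, for some slope $\s$ and some
$n>0$. Write $\a_i=a_i\s+n_i\b$ in a basis $\s,\b$. For each $k$ we have
$k!\mid nn_i$ when $i$ is large. So every positive integer divides $n_i$ for
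all large $i$.

\smallskip
\noindent\textit{Case 1: $\s\notin\Sc$.} By Theorem \ref{lack}, the group
$G/\nc{\s,n'\b}$ is large for some $n'>0$. It is a quotient of $\pi_1M(\a_i)$
as soon as $n'\mid n_i$. Again $D(\a_i)$ is bounded.

\smallskip
\noindent\textit{Case 2: $\s\in\Sc$.} Then $n_i\ne0$. Let $C$ be the constant
of Theorem \ref{covers}, and fix an integer $m_0\ge C$ prime to $p$. Let $m$ be
$m_0$ times the largest power of $p$ dividing $n_i$. Thus
$m\le m_0h_p(\a_i)$. For large $i$, the number $n_i/m$ is an integer prime to
$p$, so we can solve $(n_i/m)j\equiv a_i\pmod p$. Then
$$\a_i\in\langle p\s,\ m\b+j\s\rangle .$$
Hence the cover $\wh M$ of Theorem \ref{covers} extends to a cover of
$M(\a_i)$, and the surjection onto $F_2$ extends over the filling. So
$D(\a_i)\le Cm_0h_p(\a_i)$, again a contradiction.
\end{proof}

For part b we need to know that covers of small degree gain no homology from a
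long filling. Fix a basis $\s,\b$ of $P$.

\begin{lem}\label{homology}
There is a constant $C$ with the following property. Let $\wh M\to M$ be a
connected cover of degree $d$, in which every lift of $\s$ and of $\s+n\b$ is
closed. If $n>e^{Cd}$, then any class in $H^1(\wh M;\mathbb C)$ which vanishes
on all the lifts of $\s+n\b$ vanishes on $\partial\wh M$.
\end{lem}

\begin{proof}
The boundary tori $T_i$ of $\wh M$ have groups $\langle\s,d_i\b\rangle$, where
$\sum d_i=d$. For a class $x$, let $s_i$ and $d_ib_i$ be its values on these
two generators. For $\zeta\in\mathbb C$, let $X(\zeta)$ be the space of classes
with $s_i+\zeta b_i=0$ for all $i$. It contains the space $X_0$ of classes
which vanish on the boundary. We must show that $X(n)=X_0$.

Evaluating $x\cup\bar x$ on $[\partial\wh M]=0$ gives
$\sum d_i(s_i\bar b_i-b_i\bar s_i)=0$. If $x\in X(\sqrt{-1})$, this says that
$\sum d_i|b_i|^2=0$. So $X(\sqrt{-1})=X_0$.

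Fix a presentation complex for $G$ having $\s$ and $\b$ among its edges, and
take its cover corresponding to $\wh M$. Represent classes by cocycles which
vanish on a maximal tree. Then $X(\zeta)$ is the kernel of a matrix over
$\Z[\zeta]$ with $O(d)$ rows. Define the norm of a row to be the sum of the
absolute values of all its coefficients. The rows coming from 2-cells and from
the tree have bounded norm, and the row $d_is_i+\zeta d_ib_i$ has norm at most
$2d_i\le2^{d_i}$. So the coefficients of every minor are at most $e^{Cd}$, for
some $C$ independent of the cover.

The rank of the matrix is maximal at $\zeta=\sqrt{-1}$. Choose a minor of that
size which is non-zero there. A non-zero integer root of this minor divides one
of its non-zero coefficients, so $n$ is not a root. Hence the rank is also
maximal at $\zeta=n$.
\end{proof}

\begin{proof}[Proof of part b]
Let $\s\in\Sc$, and let $C$ be as in Lemma \ref{homology}. For large $k$, put
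$$n=n_0\cdot\operatorname{lcm}(1,\dots,3k),\qquad \a=\s+n\b,$$
where $n_0$ is the least integer prime to $p$ which exceeds $e^{3Ck}$. Then
$\a\notin\Sc$. By Chebyshev's estimate, $\log|\a|$ is comparable to $k$.

Suppose $D(\a)\le k$. A subgroup of index 3 in $F_2$ has rank 4, so $M(\a)$ has
a cover of degree $d\le3k$ with first Betti number at least 4. Let $\wh M$ be
its restriction to $M$. Both $\a$ and $n\b$ permute the $d$ sheets trivially,
and hence so does $\s$. Thus $\wh M$ also extends to a cover of $M(\s)$. By
Lemma \ref{homology}, $\wh M$ has four independent cohomology classes which
vanish on its boundary, so this cover has first Betti number at least 4. But a
closed, orientable 3-manifold with virtually solvable fundamental group has
first Betti number at most 3. Therefore $D(\a)>k$.

The largest power of $p$ dividing $\Delta(\a,\s)=n$ is at most $3k$. For any
other $\s'\in\Sc$, we have $\Delta(\a,\s')\equiv\pm\Delta(\s,\s')\pmod n$, so
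the power of $p$ dividing $\Delta(\a,\s')$ stays bounded as $k\to\infty$. By
part a, for large $k$,
$$k<D(\a)\le C_p\,h_p(\a)\le 3C_p\,k .\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{eps}]
Part b is immediate from Theorem \ref{main}. For part a, fix distinct large
primes $p_1,\dots,p_r$. If $\a\notin\Sc$, the product of the numbers
$h_{p_i}(\a)$ divides $\prod_{\s\in\Sc}\Delta(\a,\s)$, which is
$O(|\a|^{\#\Sc})$. Using the smallest of these numbers in Theorem \ref{main}a,
we get $D(\a)=O(|\a|^{\#\Sc/r})$. Take $r>\#\Sc/\epsilon$. All but finitely
many fillings are hyperbolic, hence irreducible, so their covers are Haken.
\end{proof}

\section{Example}

Let $M$ be the exterior of the figure-eight knot, which is a punctured torus
bundle. By the description of its fillings in \cite{Th}, the set $\Sc$ consists
of the meridian and the longitude. So $h_p(a/b)$ is the largest power of $p$
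dividing $ab$. For a fixed large prime $p$, all the fillings $M(a/b)$ with
$p\nmid ab$ have Haken covers of uniformly bounded degree.

Now let $n=\operatorname{lcm}(1,\dots,k)$. In any action of $\pi_1M(1/n)$ on at
most $k$ points, the $n$th power of the longitude acts trivially. So the
meridian acts trivially, and hence so does the whole group. Since $M(1/n)$ is
itself non-Haken \cite{Th}, every Haken cover has degree greater than $k$. On
the other hand $h_p(1/n)\le k$, so there is a Haken cover of degree at most
$C_pk$. For these homology spheres, the least degree of a Haken cover therefore
has exactly the order $\log n$.

\end{document}
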